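\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bD}{\mathbf D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\sV}{\mathsf V}
\newcommand{\sC}{\mathsf C}
\newcommand{\sB}{\mathsf B}
\newcommand{\sU}{\mathsf U}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Memory-Rate Tradeoff for\\
Demand-Private Coded Caching With Multiple Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In demand-private coded caching with multiple demands, each of $K$ users
retrieves $L$ out of $N$ files and must learn nothing about the other
users' requests. Lu, Liu, Kang, and Li determined the optimal memory-rate
tradeoff for $K=2$, and gave a scheme for every $K$ that is optimal within
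a factor of $6$. We give shorter, self-contained proofs of both results.
We show once that a linear scheme becomes private when its caches,
broadcast, and files are written in secret random bases, provided that its
subspaces have a certain symmetry. Each corner point of the two-user
tradeoff then takes a few lines of deterministic linear algebra. In the
converse, a one-step argument replaces a cyclic recursion over demands.
For general $K$, a cut-set bound suffices and lowers the factor to $9/2$.
\end{abstract}

\section{Introduction}
In the coded caching model of Maddah-Ali and Niesen~\cite{MN}, a server
fills the caches of $K$ users before their demands are known, and later
serves all demands with one broadcast. The scheme of Yu
\emph{et al.}~\cite{YMA}, called the \emph{YMA scheme}, is optimal under
uncoded placement and is close to optimal in general~\cite{YMA2}. The case
of $L$ demands per user was treated, without privacy, in~\cite{ST}.

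A coded broadcast usually tells each user something about the other
requests. Virtual users were proposed as a remedy in~\cite{EE}, and were
used to obtain perfect demand privacy by Wan and Caire~\cite{WC} and by
Kamath~\cite{Kamath}. For $L=1$, Gurjarpadhye \emph{et al.}~\cite{GRKDK}
found the optimal two-user tradeoff. Eswar and Ravi~\cite{ER} extended the
two-file case to unequal file and cache sizes. For general $L$, Wan and
Caire~\cite{WC} proved exact optimality for large caches and order
optimality in part of the parameter range.

Lu, Liu, Kang, and Li~\cite{LLKL} recently determined the two-user
tradeoff for all $N$ and $L$. They also gave a scheme and a converse bound
for all $K$, with a gap of at most $6$. We know of no other proof of these
results. Much of the length of their proof comes from privacy. Each scheme
is built together with its randomization, which involves random Cauchy
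matrices, random positions, and encrypted pointers. The distribution of
this side information then has to be computed.

In this paper, we separate the randomization from the design of the
scheme. A user needs to know only a matrix that turns its stored and
received symbols into its files. If everything else is written in secret
random bases, the user can see no more than the relative position of its
cache, the broadcast, and its own files as subspaces. It is therefore
enough to make this position independent of the other demands.

\subsection{Contributions}
We prove all four theorems of~\cite{LLKL}. The principal one is the
two-user tradeoff, Theorem~\ref{th:two} below. No result of~\cite{LLKL},
and no other caching theorem, is assumed.

\begin{enumerate}
\item We prove one privacy lemma for linear schemes
(Lemma~\ref{le:priv}) and a criterion for applying it
(Lemma~\ref{le:crit}). Every scheme that follows is deterministic, and no
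further privacy calculation is needed. The lemma builds on the secret file
precoding of~\cite{WC}, the secret permutations and one-time-padded
pointers of~\cite{GRKDK}, and the random invertible precoding used in
private information retrieval~\cite{SJ}.

\item We obtain the two-user corner points from two short constructions.
One uses a line and a plane in each file. It gives the small-memory corner
of~\cite{LLKL} and, with cache and broadcast exchanged, the large-memory
corner of~\cite{WC}. The other pairs the requests and sends only sums of
subfiles. It follows the corresponding schemes of~\cite{GRKDK,LLKL}, but
needs no Cauchy or other MDS code.

\item We prove the bound $NM+LR\ge NL$ from a single demand matrix, in
place of the cyclic recursion of~\cite{LLKL}. The other private bounds
come from two entropy inequalities that are due to~\cite{LLKL}, and that
extend the argument of~\cite{GRKDK}. We reprove them in a form valid for
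all $N$, so that one derivation covers every regime and no symmetrization
of schemes is needed.

\item For general $K$, privacy of the virtual-user scheme follows from a
relabeling. Order optimality follows from a cut-set bound sharpened by
Han's inequality~\cite{Han}, a device used for caching in~\cite{WLG,ST}.
This gives the factor $9/2$ without the general converse bound, whose
proof we shorten in Appendix~\ref{app:conv}.
\end{enumerate}

\subsection{Paper Organization}
Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the
results. Section~\ref{sec:lin} proves the privacy lemma and
Theorem~\ref{th:ach}. Sections~\ref{sec:ach} and~\ref{sec:conv} prove
Theorem~\ref{th:two}, and Section~\ref{sec:concl} concludes.
Theorems~\ref{th:conv} and~\ref{th:gap}, which are not used elsewhere, are
proved in the appendices.

\subsection{Notations}
We write $[a:b]=\{a,\dots,b\}$, $[a]=[0:a-1]$, and
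$W_{\cA}=(W_n)_{n\in\cA}$. Sans-serif letters denote vector spaces over
$\Fq$, and $\langle\cdot\rangle$ denotes a linear span. We set
$\binom ab=0$ for $b>a$. Entropies are in base $q$ and are divided by the
file length $F$, so that each file has entropy $1$.

\section{System Model}\label{sec:model}
We use the $(N,K,L)$ model of~\cite{LLKL}, with $L\le N$ and $q$ a
sufficiently large prime; $q\ge N$ is enough for us. The files
$W_0,\dots,W_{N-1}$ are independent and uniform on $\Fq^F$. The server has
a private random variable $P$ and shares a key $S_k$ with user $k\in[K]$.
The files, $P$, the keys, and the users' demands are mutually independent.

\subsubsection*{Placement Phase}
The cache $Z_k$ consists of $S_k$ and of $MF$ symbols computed from $S_k$,
$P$, and the files.

\subsubsection*{Delivery Phase}
User $k$ requests a list $\mathbf d_k=(d_{k,l})_{l\in[L]}$ of distinct
files, and $\cN_k$ denotes the set of its entries. The demand matrix is
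$\bD=(\mathbf d_k)_{k\in[K]}$, and every such matrix has positive
probability. The broadcast $X_{\bD}$ consists of $RF$ symbols computed
from $\bD$, $P$, the keys, and the files, together with a header computed
from $\bD$, $P$, and the keys. The sizes of the keys and the header are
negligible as $F\to\infty$ and are not counted. Thus $H(Z_k)\le M$, and
$H(X_{\bD})\le R$ for each fixed $\bD$.

With $\bD_{\setminus k}$ denoting the demands of the users other than $k$,
we require for every $k$ that
\begin{align}
\text{[Correctness]}\quad&H(W_{\cN_k}\mid X_{\bD},Z_k,\mathbf d_k)=0,
\label{eq:corr}\\
\text{[Privacy]}\quad&I(\bD_{\setminus k};X_{\bD},Z_k,\mathbf d_k)=0.
\label{eq:priv}
\end{align}
Equivalently, \eqref{eq:priv} says that the law of $(X_{\bD},Z_k)$ for a
fixed $\bD$ depends only on $\mathbf d_k$. From now on, demand matrices
are regarded as fixed.

A pair $(M,R)$ is achievable if these requirements can be met for
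sufficiently large $F$, and $R^{*\mathrm p}_{N,K,L}(M)$ is the infimum of
the achievable rates. Memory sharing preserves \eqref{eq:corr} and
\eqref{eq:priv} when the component schemes use independent randomness.
Throughout,
\[
\bar N=\min\{N,KL\}.
\]
For each $\bD$ we fix a set $\mathcal Q\subseteq[N]$ of size $\bar N$ that
contains all requested files.

\section{Main Results}\label{sec:main}
The theorems are numbered as in~\cite{LLKL}. Their content is the same,
except for the smaller constant in Theorem~\ref{th:gap}.

\begin{theorem}\label{th:ach}
For $r\in[0:K\bar N]$, let
\begin{align*}
M_r&=N\,\frac{\binom{K\bar N}{r}-\binom{K\bar N-L}{r}}{\binom{K\bar N}{r}},
&R_r&=\frac{\binom{K\bar N}{r+1}-\binom{(K-1)\bar N}{r+1}}
{\binom{K\bar N}{r}}.
\end{align*}
The lower convex envelope $R^{\mathrm p}_{N,K,L}(M)$ of the pairs
$(M_r,R_r)$ is achievable.
\end{theorem}

The next bound extends \cite[Theorem~2]{YMA2} to $L$ demands.

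\begin{theorem}\label{th:conv}
Let $s\in[1:\min\{\lfloor N/L\rfloor,K\}]$ and $\lambda\in[0,1]$. For
$i\in[1:s]$, put
\[
c_i=\frac{L\bigl(2\lambda s+s(s-1)-i(i-1)\bigr)}{2(N-L(i-1))},
\]
and let $t$ be the least $i$ with $c_i\le i$, which exists because
$c_s\le s$. Every achievable pair satisfies $R\ge(s-1+\lambda)L-c_tM$.
\end{theorem}

\begin{theorem}\label{th:gap}
For all $N,K,L$ and all $M\in[0,N]$,
\[
R^{\mathrm p}_{N,K,L}(M)\le\tfrac92\,R^{*\mathrm p}_{N,K,L}(M).
\]
In particular, the scheme is order optimal within a factor of $6$.
\end{theorem}

For two users the tradeoff is known exactly.

\begin{theorem}\label{th:two}
For $M\in[0,N]$, $R^{*\mathrm p}_{N,2,L}(M)$ is the maximum of the
following functions.
\begin{enumerate}
\item For $N\ge3L$:
\[
2L-\tfrac{3L}{N}M,\quad \tfrac{(2N+L)L-3LM}{N+L},\quad L-\tfrac LNM.
\]
\item For $2L\le N<3L$:
\begin{gather*}
2L-\tfrac{2L}{N-L}M,\quad \tfrac{N+3L}{3}-M,\\
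\tfrac{(2N+L)L-3LM}{N+L},\quad L-\tfrac LNM.
\end{gather*}
\item For $L\le N<2L$:
\[
N-\tfrac NLM,\quad \tfrac{2N+L}{3}-M,\quad L-\tfrac LNM.
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Section~\ref{sec:conv} shows that each listed function is a lower bound.
Theorem~\ref{th:ach} with $r=0$ and $r=2\bar N$ achieves $(0,\bar N)$ and
$(N,0)$. Section~\ref{sec:ach} achieves
\begin{align*}
\Pi_1&=\Bigl(\tfrac{N-\bar N+L}{3},\tfrac{2\bar N}{3}\Bigr),&
\Pi_2&=\Bigl(\tfrac{2N}{3},\tfrac L3\Bigr)
\end{align*}
for all $N$, and
\begin{align*}
\Pi_3&=\Bigl(\tfrac N3,L\Bigr),&
\Pi_4&=\Bigl(\tfrac{N^2}{2N-L},\tfrac{L(N-L)}{2N-L}\Bigr)
\end{align*}
for $N\ge2L$. Join $(0,\bar N)$ to $(N,0)$ by a polygonal path through
$\Pi_3,\Pi_4$ in case 1, through $\Pi_1,\Pi_3,\Pi_4$ in case 2, and
through $\Pi_1,\Pi_2$ in case 3. The path is achievable by memory sharing.
Substituting the endpoints shows that its $i$-th segment lies on the
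$i$-th listed line. Hence the upper and lower bounds meet.
\end{IEEEproof}

\begin{remark}
The pair $\Pi_2$, which case 3 requires, is not among the three
constructed in~\cite{LLKL}. It is due to Wan and
Caire~\cite[Theorem~6]{WC}, and we include its proof.
\end{remark}

\section{Proof of Theorem~\ref{th:ach}}\label{sec:lin}
We first describe linear schemes by subspaces and prove the privacy lemma.
We then apply it to the virtual-user scheme.

\subsection{Symmetric Linear Schemes}
Suppose that each file has $b$ subfiles. Let $\sV_n$ be a $b$-dimensional
space, thought of as the linear combinations of the subfiles of $W_n$, and
put
\[
\sV=\bigoplus_{n\in[N]}\sV_n,\qquad \sU_k=\bigoplus_{n\in\cN_k}\sV_n.
\]

\begin{definition}\label{def:lin}
Let $Mb$ and $Rb$ be integers. An $(M,R)$ \emph{linear scheme} consists of
cache spaces $\sC_k\subseteq\sV$ of dimension at most $Mb$ and broadcast
spaces $\sB_{\bD}\subseteq\sV$ of dimension at most $Rb$ such that, for
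all $k$ and $\bD$,
\begin{equation}\label{eq:dec}
\sU_k\subseteq\sC_k+\sB_{\bD}.
\end{equation}
It is \emph{symmetric} if, for all $k,\bD,\bD'$ with
$\mathbf d_k=\mathbf d'_k$, some linear automorphism $g$ of $\sV$
satisfies
\begin{equation}\label{eq:sym}
g\sC_k=\sC_k,\quad g\sB_{\bD}=\sB_{\bD'},\quad
g\sV_n=\sV_n\ \ (n\in\cN_k).
\end{equation}
\end{definition}

\subsection{From Symmetry to Demand Privacy}
\begin{lemma}\label{le:priv}
If a symmetric $(M,R)$ linear scheme exists, then $(M,R)$ is achievable
with demand privacy.
\end{lemma}

\subsubsection*{Placement Phase}
Let $P$ consist of independent, uniformly random ordered bases $\beta_n$
of $\sV_n$, $\gamma_k$ of $\sC_k$, and $\xi_{\bD}$ of $\sB_{\bD}$, for all
$n$, $k$, and $\bD$. Pad $\gamma_k$ and $\xi_{\bD}$ with zero vectors to
lengths $Mb$ and $Rb$. Let $w:\sV\to\Fq^{F/b}$ be the linear map that
sends $\beta_n$ to the $b$ subfiles of $W_n$, for every $n$. For each
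value of $P$, libraries correspond bijectively to such linear maps. Hence
\emph{$w$ is uniform and independent of $P$}.

User $k$ stores the list $w(\gamma_k)$ and a key $S_k$ that is uniform on
$\Fq^{Lb\times(M+R)b}$.

\subsubsection*{Delivery Phase}
By \eqref{eq:dec}, some matrix expresses the $Lb$ vectors of
$(\beta_{d_{k,l}})_{l\in[L]}$ as linear combinations of the list
$(\gamma_k,\xi_{\bD})$. Let $\Delta_k$ be the lexicographically first such
matrix. The server sends
\[
X_{\bD}=\bigl(w(\xi_{\bD}),\,(\Delta_j+S_j)_{j\in[K]}\bigr).
\]
The header depends only on $\bD$, $P$, and the keys, and neither its size
nor that of the keys depends on $F$.

\subsubsection*{Proof of Correctness}
User $k$ subtracts $S_k$ to find $\Delta_k$. Applying $\Delta_k$ to
$(w(\gamma_k),w(\xi_{\bD}))$ gives the subfiles of its $L$ files.

\subsubsection*{Proof of Privacy}
The pair $(X_{\bD},Z_k)$ is a function of
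\[
\Theta=\bigl(w(\gamma_k),\,w(\xi_{\bD}),\,\Delta_k\bigr)
\]
and of the matrices $S_k$ and $\Delta_j+S_j$, $j\ne k$. These matrices are
jointly uniform and independent of $\Theta$. So it suffices to show that
$\Theta$ has the same law under $\bD$ and $\bD'$ when
$\mathbf d_k=\mathbf d'_k$.

Take $g$ as in \eqref{eq:sym}. The triple $\Theta$ is computed from the
tuple on the left of
\[
\bigl(w,\gamma_k,\xi_{\bD},(\beta_n)_{n\in\cN_k}\bigr)\mapsto
\bigl(wg^{-1},g\gamma_k,g\xi_{\bD},(g\beta_n)_{n\in\cN_k}\bigr).
\]
This substitution does not change $\Theta$, because $wg^{-1}(gx)=w(x)$ and
$g$ preserves linear relations. The entries on the right are independent
and uniform. By \eqref{eq:sym}, they have exactly the law of the
corresponding tuple under $\bD'$. This proves Lemma~\ref{le:priv}.

\subsection{Completion of the Proof of Theorem~\ref{th:ach}}
As in~\cite{LLKL}, we run the YMA scheme on the set
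$\Omega=[K]\times[\bar N]$ of virtual users, but here user $k$ owns the
\emph{fixed} set $\Omega_k=\{k\}\times[L]$. In odd characteristic the YMA
messages need alternating signs~\cite{WSJTC}. Exterior powers, used in a
similar way for storage codes in~\cite{DW}, keep track of them.

Let $\mathsf E$ have the basis $(e_u)_{u\in\Omega}$, and let $\Fq^N$ have
the basis $(z_n)_{n\in[N]}$. The products
$e_{\mathcal R}=\bigwedge_{u\in\mathcal R}e_u$, over the $r$-subsets
$\mathcal R$ of $\Omega$, form a basis of $\Lambda^r\mathsf E$. Put
$\sV_n=z_n\otimes\Lambda^r\mathsf E$, so that $b=\binom{K\bar N}{r}$.

\subsubsection*{Placement Phase}
Let $\sC_k$ be spanned by all $z_n\otimes e_{\mathcal R}$ with
$\mathcal R\cap\Omega_k\ne\emptyset$. Its dimension is $M_rb$.

\subsubsection*{Delivery Phase}
Choose $f:\Omega\to\mathcal Q$ that is bijective on each block
$\{k\}\times[\bar N]$ and has $f(k,l)=d_{k,l}$ for $l\in[L]$. Write $f$
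also for the linear map $e_u\mapsto z_{f(u)}$, which has rank $\bar N$.
Let $\sB_{\bD}$ be the image of the linear map
$\partial_f:\Lambda^{r+1}\mathsf E\to\sV$ given by
\[
\partial_f(x_0\wedge\dots\wedge x_r)=
\sum_{i=0}^r(-1)^if(x_i)\otimes\bigwedge_{j\ne i}x_j.
\]
This map vanishes on $\Lambda^{r+1}(\ker f)$, and
$\dim\ker f=(K-1)\bar N$. Hence $\dim\sB_{\bD}\le R_rb$.

\subsubsection*{Proof of Correctness}
Let $u=(k,l)\in\Omega_k$. If $u\in\mathcal R$, then
$z_{d_{k,l}}\otimes e_{\mathcal R}\in\sC_k$. Otherwise this vector is the
first term of $\partial_f(e_u\wedge e_{\mathcal R})$. All other terms
contain $e_u$, so they lie in $\sC_k$. Thus \eqref{eq:dec} holds.

\subsubsection*{Proof of Privacy}
Let $\mathbf d_k=\mathbf d'_k$, and let $\mathcal Q',f'$ correspond to
$\bD'$. Choose a permutation $\rho$ of $[N]$ that fixes $\cN_k$ pointwise
and maps $\mathcal Q$ onto $\mathcal Q'$. There is a unique permutation
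$\tau$ of $\Omega$ that preserves each block and satisfies
$f'\tau=\rho f$. It fixes $\Omega_k$ pointwise. Thus
$g=\rho\otimes\Lambda^r\tau$ preserves $\sC_k$ and each $\sV_n$,
$n\in\cN_k$. Also $g\,\partial_f=\partial_{f'}\,\Lambda^{r+1}\tau$, so
$g\sB_{\bD}=\sB_{\bD'}$. Lemma~\ref{le:priv} and memory sharing now give
Theorem~\ref{th:ach}.

\section{Proof of Theorem~\ref{th:two}: Achievability}\label{sec:ach}
In the two-user schemes, the broadcast space meets each cache space only
in zero. Symmetry can then be checked on the requested files alone.

\begin{lemma}\label{le:crit}
Consider a linear scheme in which $\sC_k\cap\sB_{\bD}=0$ for all $k$ and
$\bD$, and $\dim\sB_{\bD}$ is constant. Suppose that, whenever
$\mathbf d_k=\mathbf d'_k$, some automorphism $h$ of $\sU_k$ preserves
$\sU_k\cap\sC_k$ and each $\sV_n$, $n\in\cN_k$, and maps
$\sU_k\cap\sB_{\bD}$ onto $\sU_k\cap\sB_{\bD'}$. Then the scheme is
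symmetric.
\end{lemma}
\begin{IEEEproof}
Let $\pi,\sigma$ be the projections of $\sC_k\oplus\sB_{\bD}$ onto its
first and second summands, and define $\pi',\sigma'$ likewise for $\bD'$.
On $\sU_k$, the maps $\pi$ and $\pi'h$ both have kernel
$\sU_k\cap\sB_{\bD}$. Hence $g_1\pi=\pi'h$ on $\sU_k$ for some
automorphism $g_1$ of $\sC_k$. Similarly, $\sigma$ and $\sigma'h$ both
have kernel $\sU_k\cap\sC_k$, so $g_2\sigma=\sigma'h$ on $\sU_k$ for some
isomorphism $g_2:\sB_{\bD}\to\sB_{\bD'}$. The isomorphism $g_1\oplus g_2$
agrees with $h$ on $\sU_k$. Any extension of it to an automorphism of
$\sV$ satisfies \eqref{eq:sym}.
\end{IEEEproof}

\subsection{Achievability of $\Pi_1$ and $\Pi_2$}
Take $b=3$ and $\sV_n=\langle a_n^0,a_n^1,c_n\rangle$. Let $\delta_n^k$ be
$1$ if $n\in\cN_k$ and $0$ otherwise. For nonzero vectors $v_n\in\sV_n$
and $1\le\kappa\le N$, the Reed--Solomon space
\[
\mathrm{RS}_\kappa(v)=\Bigl\{\sum_{n\in[N]}\varphi(n)v_n:
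\varphi\in\Fq[x],\ \deg\varphi<\kappa\Bigr\}
\]
has dimension $\kappa$. Let $\mathsf A$ be a direct sum of subspaces of
the $\sV_n$ that contains all but exactly $\kappa$ of the $v_n$. Modulo
$\mathsf A$, these $\kappa$ vectors are independent and the others vanish.
Interpolation at the $\kappa$ corresponding points gives
\begin{equation}\label{eq:rs}
\mathsf A\cap\mathrm{RS}_\kappa(v)=0,\quad
v_n\in\mathsf A+\mathrm{RS}_\kappa(v)\ \text{ for all }n.
\end{equation}

\subsubsection{The pair $\Pi_1$}
With $\kappa=N-\bar N+L$, let
\begin{gather*}
\sC_k=\mathrm{RS}_\kappa(a^k),\qquad
\sB_{\bD}=\bigoplus_{n\in\mathcal Q}\mathsf P_n,\\
\mathsf P_n=\langle a_n^0+\delta_n^0c_n,\ a_n^1+\delta_n^1c_n\rangle.
\end{gather*}
The dimensions are $\kappa$ and $2\bar N$, as required. The plane
$\mathsf P_n$ contains $a_n^k$ exactly when $n\notin\cN_k$. So
$\sB_{\bD}$ contains exactly $\bar N-L=N-\kappa$ of the $a_n^k$, and
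\eqref{eq:rs} applies with $\mathsf A=\sB_{\bD}$. It gives
$\sC_k\cap\sB_{\bD}=0$. It also gives \eqref{eq:dec}, since
$\sV_n=\langle a_n^k\rangle\oplus\mathsf P_n$ for $n\in\cN_k$.

For $n\in\cN_k$, let $h$ fix $a_n^k$ and map $\mathsf P_n$ onto the plane
$\mathsf P'_n$ used for $\bD'$. Then $h$ fixes $\sU_k\cap\sC_k$ pointwise.
It maps $\sU_k\cap\sB_{\bD}=\bigoplus_{n\in\cN_k}\mathsf P_n$ onto
$\sU_k\cap\sB_{\bD'}$. Lemmas~\ref{le:crit} and~\ref{le:priv} apply.

\subsubsection{The pair $\Pi_2$}
We exchange the roles of cache and broadcast:
\begin{gather*}
\sC_k=\bigoplus_{n\in[N]}\langle a_n^k,c_n\rangle,\qquad
\sB_{\bD}=\mathrm{RS}_L(y),\\
y_n=c_n+\delta_n^0a_n^1+\delta_n^1a_n^0.
\end{gather*}
The dimensions are $2N$ and $L$. We have $y_n\in\sC_k$ exactly when
$n\notin\cN_k$, so \eqref{eq:rs} with $\mathsf A=\sC_k$ gives
$\sC_k\cap\sB_{\bD}=0$ and \eqref{eq:dec}.

For $n\in\cN_k$, let $h$ fix $a_n^k$ and $c_n$ and map $y_n$ to the vector
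$y'_n$ used for $\bD'$. Then $h$ fixes $\sU_k\cap\sC_k$ pointwise. The
space $\sU_k\cap\sB_{\bD}$ consists of the sums
$\sum_{n\in\cN_k}\varphi(n)y_n$ with $\deg\varphi<L$ and $\varphi=0$ on
$[N]\setminus\cN_k$. Hence $h$ maps it onto $\sU_k\cap\sB_{\bD'}$, and the
two lemmas apply again.

\subsection{Achievability of $\Pi_3$ and $\Pi_4$ for $N\ge2L$}
Match $\cN_0$ with $\cN_1$ in $L$ pairs $(n,m)\in\cN_0\times\cN_1$, with
each common file matched to itself. In a pair with $n\ne m$, we then have
$n\notin\cN_1$ and $m\notin\cN_0$. If there are $I$ common files, there
are $N-2L+I\ge I$ unrequested files.

In both schemes, $\sC_k$ is spanned by basis vectors, and $\sB_{\bD}$ is
spanned by \emph{messages} that are sums of disjoint sets of basis
vectors. Therefore $\sC_k\cap\sB_{\bD}$ and $\sU_k\cap\sB_{\bD}$ are
spanned by the messages that lie in $\sC_k$ and in $\sU_k$, respectively.

\subsubsection{The pair $\Pi_3$}
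Take $\sV_n=\langle a_n^0,a_n^1,c_n\rangle$ and
$\sC_k=\langle a_n^k:n\in[N]\rangle$. Assign distinct unrequested files
$\tilde n$ to the common files $n$. The pair $(n,m)$ contributes the three
messages
\[
\begin{cases}
c_n,\quad c_m,\quad a_n^1+a_m^0,&n\ne m,\\
c_n,\quad a_n^1+a_{\tilde n}^0,\quad a_{\tilde n}^1+a_n^0,&n=m.
\end{cases}
\]
The dimensions are $N$ and $3L$, with $b=3$.

\subsubsection{The pair $\Pi_4$}
Let $\sV_n$ have the basis $a_{n,j}^0,a_{n,j}^1$, $j\in[N-L]$, and
$c_{n,i}$, $i\in[L]$. Let $\sC_k$ be spanned by all $a_{n,j}^k$ and all
$c_{n,i}$. For each $j\in[N-L]$, the pair $(n,m)$ contributes the message
\[
\begin{cases}
a_{n,j}^1+a_{m,j}^0,&n\ne m,\\
a_{n,j}^1+a_{n,j}^0+\tilde c_{n,j},&n=m,
\end{cases}
\]
where the $\tilde c_{n,j}$ are distinct $c$-vectors of unrequested files.
There are enough of these, because
\[
(N-2L+I)L-I(N-L)=(N-2L)(L-I)\ge0.
\]
The dimensions are $N^2$ and $L(N-L)$, with $b=2N-L$.

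\subsubsection*{Proof of Correctness}
In both schemes, each message has exactly one term outside $\sC_k$, and
every basis vector of $\sU_k$ outside $\sC_k$ occurs in a message. This
gives $\sC_k\cap\sB_{\bD}=0$ and \eqref{eq:dec}.

\subsubsection*{Proof of Privacy}
Each message with more than one term involves a file outside $\cN_k$.
Hence $\sU_k\cap\sB_{\bD}$ equals $\langle c_n:n\in\cN_k\rangle$ in the
first scheme and $0$ in the second. Neither depends on the other user's
demand. Lemma~\ref{le:crit} applies with $h$ the identity, and
Lemma~\ref{le:priv} completes the proof.

\section{Proof of Theorem~\ref{th:two}: Converse}\label{sec:conv}
We must prove the following bounds. The labels A--D are those
of~\cite{LLKL}.
\begin{align*}
\text{(A)}\ &3LM+(N+L)R\ge(2N+L)L,&&N\ge2L,\\
\text{(B)}\ &3M+3R\ge N+3L,&&2L\le N<3L,\\
\text{(C)}\ &3M+3R\ge2N+L,&&N<2L,\\
\text{(D)}\ &NM+LR\ge NL,&&N<2L,\\
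\text{(E)}\ &3LM+NR\ge2NL,&&N\ge3L,\\
\text{(F)}\ &2LM+(N-L)R\ge2L(N-L),&&2L\le N<3L,\\
\text{(G)}\ &LM+NR\ge NL,&&N\ge L.
\end{align*}

\subsection{Preliminaries}
By \eqref{eq:corr}, $W_{\cN_k}$ is a function of
$(X_{\bD},Z_k,\mathbf d_k)$. So \eqref{eq:priv} implies that
\begin{equation}\label{eq:law}
\text{the law of }(X_{\bD},W_{\cN_k})\text{ depends only on }\mathbf d_k.
\end{equation}
This is the only consequence of privacy that we use. When a user requests
a set, it lists the files in increasing order.

The next lemma is a form of Han's inequality~\cite{Han}.

\begin{lemma}\label{le:han}
Let $Y$ be a discrete random variable, and let $\mathcal G$ be a set of
$n$ files. Let $\eta(j)$ be the average of $H(Y|W_{\cA})$ over the
$j$-subsets $\cA$ of $\mathcal G$. For $0\le j\le j'\le n$,
\begin{align}
\eta(j')&\ge\tfrac{n-j'}{n-j}\,\eta(j)\qquad(j<n),\label{eq:han1}\\
\operatorname*{avg}_{|\cA|=j}I(Y;W_{\cA})&\le\tfrac jn\,I(Y;W_{\mathcal G}).
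\label{eq:han2}
\end{align}
\end{lemma}
\begin{IEEEproof}
The function $H(Y|W_{\cA})=H(Y,W_{\cA})-|\cA|$ is submodular in $\cA$.
Averaging its submodular inequality over pairs of $j$-sets that share
$j-1$ elements gives $2\eta(j)\ge\eta(j-1)+\eta(j+1)$. Thus $\eta$ is
concave. Concavity on $[j:n]$ and $\eta(n)\ge0$ give \eqref{eq:han1}.
Concavity on $[0:n]$ gives \eqref{eq:han2}.
\end{IEEEproof}

\begin{lemma}\label{le:cut}
For any $K$ and $s\in[1:K]$, every achievable pair satisfies
$R\ge\min\{sL,N\}\,(1-sM/N)$.
\end{lemma}
\begin{IEEEproof}
Let $j=\min\{sL,N\}$. Any $j$-set $\cA$ is the union of the requests of
the first $s$ users for some $\bD$. Hence
$j=H(W_{\cA})\le I(Z_{[s]};W_{\cA})+R$. By \eqref{eq:han2}, the mutual
information is at most $(j/N)sM$ on average.
\end{IEEEproof}

The case $s=1$ is Bound G.

\subsection{Two Inequalities for All $N$}
Choose $k\in\{0,1\}$ uniformly. Independently, choose a uniform pair
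$(\cA,\cA')$ of $L$-sets with $|\cA\cup\cA'|=\bar N$. Let $\mathbb E$
denote the average over these choices, and put
\begin{gather*}
m=\mathbb E\,H(Z_k),\qquad u=\mathbb E\,H(Z_k|W_{\cA}),\\
v=\mathbb E\,H(Z_0,Z_1|W_{\cA}),\qquad T=m+R.
\end{gather*}
Subadditivity and \eqref{eq:han1} give
\begin{equation}\label{eq:uv}
v\le2u,\qquad (1-L/N)\,m\le u\le m\le M.
\end{equation}
Let $\epsilon=L/(N-L)$ if $N\ge2L$, and $\epsilon=1$ otherwise. If we
condition on $W_{\cA\cup\cA'}$ instead of $W_{\cA}$, the averages $u$ and
$v$ become at least $(1-\epsilon)u$ and $(1-\epsilon)v$. This follows from
\eqref{eq:han1} when $N\ge2L$, and is trivial otherwise.

\begin{lemma}\label{le:two}
For $K=2$, every achievable pair satisfies
\begin{align}
T&\ge\bar N+u-\epsilon v,\label{eq:I}\\
2T&\ge\bar N+L+v-\epsilon u.\label{eq:II}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $X$ be the broadcast when user $k$ requests $\cA$ and user $1-k$
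requests $\cA'$. Let $X^\circ$ be the broadcast when both request $\cA$.
Write $H_{\cA}(\cdot)=H(\cdot|W_{\cA})$. Correctness gives
$H_{\cA}(Z_k,X)\le H(Z_k)+R-L$, and similarly for $(Z_0,X^\circ)$ and
$(Z_1,X^\circ)$.

By submodularity, and because $(Z_{1-k},X)$ determines $W_{\cA'}$,
\begin{align*}
&H_{\cA}(Z_k,X)+H_{\cA}(Z_0,Z_1)\\
&\quad\ge H_{\cA}(Z_k)+H_{\cA}(Z_0,Z_1,X)\\
&\quad\ge H_{\cA}(Z_k)+\bar N-L+H_{\cA\cup\cA'}(Z_0,Z_1).
\end{align*}
Averaging gives $T-L+v\ge u+\bar N-L+(1-\epsilon)v$, which is
\eqref{eq:I}.

Next, $H_{\cA}(X^\circ)=H_{\cA}(X)$ by \eqref{eq:law}. The same two facts
give
\begin{align*}
&H_{\cA}(Z_0,X^\circ)+H_{\cA}(Z_1,X^\circ)+H_{\cA}(Z_{1-k})\\
&\quad\ge H_{\cA}(Z_0,Z_1)+H_{\cA}(X)+H_{\cA}(Z_{1-k})\\
&\quad\ge H_{\cA}(Z_0,Z_1)+\bar N-L+H_{\cA\cup\cA'}(Z_{1-k}).
\end{align*}
Averaging gives $2T-2L+u\ge v+\bar N-L+(1-\epsilon)u$, which is
\eqref{eq:II}.
\end{IEEEproof}

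\subsection{Proof of Bounds A, B, C, E, and F}
We prove each bound with $m$ in place of $M$, which suffices since
$m\le M$. For $N<2L$, adding \eqref{eq:I} and \eqref{eq:II} gives Bound C.
Now let $N\ge2L$, so that $\bar N=2L$ and $\epsilon=L/(N-L)\le1$.

\subsubsection*{Bound A}
Adding $\epsilon$ times \eqref{eq:II} to \eqref{eq:I} gives
\[
(1+2\epsilon)T\ge(2+3\epsilon)L+(1-\epsilon^2)u.
\]
Multiply by $N-L$ and use $u\ge(1-L/N)m$. The result is
$(N+L)T\ge(2N+L)L+(N-2L)m$.

\subsubsection*{Bound B}
Here $\epsilon>1/2$. Combining \eqref{eq:I} and \eqref{eq:II} with weights
$2-\epsilon$ and $2\epsilon-1$ gives
\[
3\epsilon T\ge(1+4\epsilon)L+(1-\epsilon^2)(2u-v)\ge(1+4\epsilon)L.
\]
Dividing by $\epsilon$ yields $3T\ge N+3L$.

\subsubsection*{Bounds E and F}
From \eqref{eq:I} and $v\le2u$,
\[
T\ge2L+\tfrac{N-3L}{N-L}\,u.
\]
For $N\ge3L$, use $u\ge(1-L/N)m$ to obtain Bound E. For $N<3L$, use
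$u\le m$ to obtain Bound F.

\subsection{Proof of Bound D}
Let $N<2L$. Let $\iota$ be the minimum of $I(X_{\bD};W_{\cN_k})$ over all
$k$ and $\bD$. Say that it is attained by user $0$, and fix that user's
demand. By correctness, $L\le\iota+H(Z_0)\le\iota+M$.

By \eqref{eq:han2}, there is a set $\mathcal J\subseteq\cN_0$ of size
$2L-N$ with
\[
I(X_{\bD};W_{\mathcal J})\le\tfrac{2L-N}{L}\,\iota.
\]
By \eqref{eq:law}, this stays true whatever user $1$ requests. Let it
request the $L$-set $\cN_1=\mathcal J\cup([N]\setminus\cN_0)$. Then
$\cN_0\cup\cN_1=[N]$ and $\cN_0\cap\cN_1=\mathcal J$. Since
$H(X_{\bD}|W_{\cA})$ is submodular in $\cA$,
\begin{align*}
2\iota&\le I(X_{\bD};W_{\cN_0})+I(X_{\bD};W_{\cN_1})\\
&\le I(X_{\bD};W_{[N]})+I(X_{\bD};W_{\mathcal J})
\le R+\tfrac{2L-N}{L}\,\iota.
\end{align*}
Hence $LR\ge N\iota\ge N(L-M)$, which is Bound D. The proof of
Theorem~\ref{th:two} is complete.

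\begin{remark}
At $N=2L$ the set $\mathcal J$ is empty. For $(N,L)=(2,1)$ the argument is
then the one used for the two-file bound in~\cite{ER}.
\end{remark}

\section{Conclusions}\label{sec:concl}
A linear caching scheme can be made demand-private at negligible cost
whenever the relative position of a user's cache, its files, and the
broadcast does not depend on the other demands. This reduces the
achievability results of~\cite{LLKL} to short deterministic checks.
Together with three short entropy arguments, it gives the complete
two-user tradeoff. For $K>2$, it may be useful to search for schemes
directly among the subspace arrangements of Definition~\ref{def:lin}.

\appendices
\section{Proof of Theorem~\ref{th:conv}}\label{app:conv}
The entropy inequalities below are those of~\cite{YMA2,LLKL}. We collect
them into one family of constraints and finish with one weighted sum.

Choose $s$ distinct users in uniformly random order. Independently, let
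them request uniformly random disjoint $L$-sets $\cA_1,\dots,\cA_s$, and
let $X$ be the broadcast for any demand matrix extending these requests.
Let $Y_i$ denote the caches of the first $i$ chosen users, and let $G_i$
denote their requested files, with $G_0$ empty. Correctness gives
\[
H(X|Y_i,G_{i-1})=H(W_{\cA_i}|Y_i,G_{i-1})+H(X|Y_i,G_i).
\]
Since $H(X|Y_i,G_i)\ge H(X|Y_{i+1},G_i)$ for $i<s$, we obtain
$R\ge\sum_{i=1}^sH(W_{\cA_i}|Y_i,G_{i-1})$. Averaging over the choices,
put
\[
m_i=\tfrac1i\,\mathbb E\,H(Y_i|G_{i-1}),\quad
\mu_i=\tfrac1i\,\mathbb E\,I(Y_i;W_{\cA_i}|G_{i-1}).
\]
The $i$-th term of the sum has average $L-i\mu_i\ge0$. With $\omega_i=1$
for $i<s$ and $\omega_s=\lambda$, it follows that
\begin{equation}\label{eq:sum}
R\ge(s-1+\lambda)L-\sum_{i=1}^s\omega_i\,i\mu_i.
\end{equation}

Let $\nu=N/L\ge s$. By \eqref{eq:han1}, $(\nu-i+1)\mu_i\le m_i$. Given
$G_i$, the average entropy of $j$ caches is concave in $j$, by the
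argument of Lemma~\ref{le:han}, and is zero at $j=0$. Hence, for $i<s$,
$m_{i+1}\le\frac1i\mathbb E\,H(Y_i|G_i)=m_i-\mu_i$. As $m_1\le M$, we
conclude that
\begin{equation}\label{eq:budget}
\sum_{j<i}\mu_j+(\nu-i+1)\mu_i\le M,\qquad i\in[1:s].
\end{equation}

The numbers in the theorem are
$c_i=(\nu-i+1)^{-1}\sum_{j=i}^s\omega_jj$. With $c_{s+1}=0$, they satisfy
\begin{equation}\label{eq:c}
(\nu-i+1)(c_i-c_{i+1})+c_{i+1}=\omega_i\,i.
\end{equation}
For $i<s$ this reads $(\nu-i)(c_i-c_{i+1})=i-c_i$. Starting from
$c_t\le t$, induction gives $c_t\ge c_{t+1}\ge\dots\ge c_{s+1}$. If $t>1$,
then $c_{t-1}>t-1$, and the same identity gives $c_t>c_{t-1}>t-1$.

Multiply \eqref{eq:budget} by $c_i-c_{i+1}\ge0$ and sum over $i\in[t:s]$.
The right side becomes $c_tM$. On the left, the coefficient of $\mu_j$ is
$\omega_jj$ for $j\ge t$, by \eqref{eq:c}, and is $c_t\ge j$ for $j<t$.
Since $\mu_j\ge0$, we get $\sum_j\omega_jj\mu_j\le c_tM$. With
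\eqref{eq:sum}, this proves the theorem.

\section{Proof of Theorem~\ref{th:gap}}
Write $p=M/N$, and abbreviate the two tradeoffs by $R^{\mathrm p}(M)$ and
$R^*(M)$. The envelope $R^{\mathrm p}$ is convex and nonincreasing, with
$R^{\mathrm p}(0)\le\bar N$ and $R^{\mathrm p}(N)=0$. At $M=0$,
Lemma~\ref{le:cut} with $s=K$ gives $R^*(0)\ge\bar N$. So let $p>0$.

Put $r=\lfloor K\bar Np/L\rfloor$. The ratio $M_r/N$ is the probability
that a random $r$-subset of $K\bar N$ points meets a fixed $L$-set. By the
union bound, it is at most $Lr/(K\bar N)\le p$. Also
$R_r\le K\bar N/(r+1)\le L/p$. Hence
\begin{equation}\label{eq:ub}
R^{\mathrm p}(M)\le\min\{\bar N,\,L/p\}.
\end{equation}

\subsubsection{The case $p\le2/3$}
The integer $s=\lceil1/(3p)\rceil$ satisfies $1/3\le sp\le2/3$. If
$sL\le\bar N$, then $s\le K$, and Lemma~\ref{le:cut} gives
\[
R^*(M)\ge\frac Lp\,sp(1-sp)\ge\frac29\cdot\frac Lp.
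\]
Otherwise $s'=\lceil\bar N/L\rceil\le\min\{s,K\}$, and the same lemma
gives $R^*(M)\ge\bar N(1-s'p)\ge\bar N/3$. In both cases \eqref{eq:ub}
yields $R^{\mathrm p}(M)\le\frac92R^*(M)$.

\subsubsection{The case $p>2/3$}
By convexity, \eqref{eq:ub}, and Lemma~\ref{le:cut} with $s=1$,
\[
R^{\mathrm p}(M)\le3(1-p)R^{\mathrm p}\bigl(\tfrac{2N}3\bigr)
\le\tfrac92L(1-p)\le\tfrac92R^*(M).
\]
This proves the theorem.

\end{document}
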